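\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sym}{\operatorname{sym}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T^2}
\begin{document}
\title{\Large\bf Global well-posedness of 2D inhomogeneous incompressible Navier--Stokes equations with large data and large viscosity contrast}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract:} For the inhomogeneous Navier--Stokes system with variable viscosity, the known global regularity results assume a nearly constant viscosity or a small Reynolds number, even in two dimensions. We prove global existence, uniqueness and regularity on the two-dimensional torus for arbitrarily large $H^1$ velocities and large viscosity jumps in three situations: a very viscous drop of any smooth shape; a dilute emulsion with any number of drops and any viscosity ratio; and layers of small total area with any bounded viscosity profile. We also prove that global regularity is stable under tangentially regular perturbations of the viscosity which are small in $L^1$ but not in $L^\infty$. This gives global smooth solutions in each of the three situations.

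\medskip
{\bf Key Words:} Inhomogeneous Navier--Stokes system, Variable viscosity, Density patch, Global well-posedness.

{\bf AMS Subject Classification:} 35Q30, 76D03, 35R35.

\section{Introduction}

We study the following system on $\T=(\mathbb R/2\pi\mathbb Z)^2$:
\begin{equation}\label{ins}
\left\{\begin{array}{l}
\partial_t\rho+u\cdot\nabla\rho=0,\qquad \partial_t\mu+u\cdot\nabla\mu=0,\\
\rho\dot u=\dv\sigma,\qquad \sigma=2\mu\D u-PI,\qquad \dv u=0,\\
(\rho,\mu,u)|_{t=0}=(\rho_0,\mu_0,u_0).
\end{array}\right.
\end{equation}
Here $\rho$, $\mu$, $u$ and $P$ are the density, viscosity, velocity and pressure, $\D u$ is the symmetric part of $\nabla u$, and $\dot u=\partial_tu+u\cdot\nabla u$. A relation $\mu=\mu(\rho)$ is preserved by the flow, so \eqref{ins} contains the system with density-dependent viscosity. Piecewise constant data describe immiscible fluids without surface tension.

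Lions \cite{L} constructed global weak solutions. He left open their uniqueness and regularity in two dimensions, and asked whether a patch keeps the regularity of its boundary. For constant viscosity these questions are well understood; see \cite{PZZ,DM19} and the references there. For variable viscosity the global results fall into two groups.

In the first group the velocity is large and the viscosity is nearly constant. Desjardins \cite{D} and Abidi--Zhang \cite{AZ} assume that $\mu_0-1$ is small in $L^\infty$, and Huang--Wang \cite{HW} that $\nabla\mu_0$ is small in $L^q$, $q>2$. Paicu--Zhang \cite{PZ} and Gancedo--Garc\'ia-Ju\'arez \cite{GG} treat patches with a small jump. The recent works \cite{FLW,PW} also require a small viscosity variation.

In the second group the viscosity varies by a large amount and the velocity is small relative to it. This covers the two-phase results of \cite{Den,SSZ} and the two-dimensional theorem of Liao--Zimmermann \cite{LZ} for tangentially regular viscosities. It also covers the three-dimensional theorems of He--Li--L\"u \cite{HLL} and of Niu--Wang \cite{NW}, who need smallness only of the velocity, in a critical Besov space.

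The purpose of this paper is to treat a large velocity and a large viscosity jump together. The difficulty is a feedback loop. The Lipschitz estimate for $u$ depends on the geometry of $\mu$, and this geometry deteriorates at the rate $\|\nabla u\|_{L^\infty}$. In \cite{NW,LZ} the loop is closed by making $\int_0^\infty\|\nabla u\|_{L^\infty}dt$ small. In our setting this integral is large, and $\nabla u$ has jumps comparable to its own size.

We therefore control the geometry directly. First, in two dimensions $(\nabla u)^2$ is a multiple of the identity. As a result the energy estimates for $\dot u$ can be written in terms of $\sigma$ and $\nabla u$, with no upper bound on $\mu$. This allows a jump tending to infinity. Second, a small elliptical drop stays nearly elliptical under large deformation, and its elongation is bounded by the strain of the surrounding flow with a constant independent of its shape. Third, the vector fields tangent to the level curves of $\mu$ evolve only through tangential derivatives of $u$. These depend continuously on $\mu$ in the $L^1$ topology, although $\nabla u$ does not do so in $L^\infty$.

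Throughout, we assume
\begin{equation}\label{data}
0<\underline\rho\le\rho_0\le\bar\rho,\qquad 0<\underline\mu\le\mu_0\le\bar\mu,\qquad u_0\in H^1(\T),\qquad \dv u_0=0.
\end{equation}
We normalize $\int P\,dx=0$, put $h=|\nabla u|+|P|$, and denote by $X$ the flow of $u$. A solution is \emph{regular} on $[0,T]$ if $\rho\circ X=\rho_0$, $\mu\circ X=\mu_0$, and
\[
\begin{gathered}
u\in C_tL^2\cap L^\infty_tH^1,\qquad \dot u\in L^2_tL^2,\qquad \sqrt t\,\dot u\in L^\infty_tL^2\cap L^2_tH^1,\\
h\in L^1_tL^\infty,\qquad \sqrt t\,h\in L^2_tL^\infty .
\end{gathered}
\]
Regular solutions are unique (Lemma \ref{uniq}). A solution is \emph{globally regular} if it is regular on every $[0,T]$ and
\[
\int_0^\infty\big(\|h\|_{L^\infty}+\|\dot u\|_{L^4}\big)\,dt<\infty .
\]

Our first result concerns a very viscous drop. The fluid around it may have any Reynolds number.

\begin{Theorem}\label{T1}
Let $\Omega_0$ be a smooth simply connected domain whose closure lies in an open disc of radius less than $\pi$. Let $\mu_0=\Lambda$ in $\Omega_0$ and $\mu_0=1$ elsewhere. There is a constant $C$, depending only on $\Omega_0,\underline\rho,\bar\rho$ and $\|u_0\|_{L^2}$, such that if
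\[
\Lambda\ge C(1+\|\nabla u_0\|_{L^2})^6,
\]
then \eqref{ins} has a unique globally regular solution. Moreover, with $E_0=\int\mu_0|\D u_0|^2dx$, there are rigid motions $\mathcal R(t)$ such that
\begin{equation}\label{rigid}
\sup_{t\ge0}\|\mathcal R(t)^{-1}\circ X(t)-\id\|_{W^{2,4}(\Omega_0)}\le C\Lambda^{-1}(1+E_0)^{3/4}.
\end{equation}
\end{Theorem}

The second result allows every viscosity ratio and large deformations of the drops.

\begin{Theorem}\label{T2}
Let $\Lambda,N>0$. There are $\eta_0,C>0$, depending only on $\Lambda,N,\underline\rho,\bar\rho$, with the following property. Let $\Omega_0$ be a finite union of discs $B(a_j,\varepsilon)$ whose centers are at mutual distance at least $d\in(0,1]$, and suppose that
\[
\eta:=(\varepsilon/d)^2\log(2/d)\le\eta_0 .
\]
Let $\mu_0=\Lambda$ in $\Omega_0$, $\rho_0=\mu_0=1$ outside $\Omega_0$, and $\|u_0\|_{H^1}\le N$. Then \eqref{ins} has a unique globally regular solution. Moreover, there are matrices $F_j(t)\in SL_2(\mathbb R)$ with $|F_j(t)|\le C$ such that, for all $j$ and all $t\ge0$,
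\begin{equation}\label{ell}
\big\|\varepsilon^{-1}\big(X(t,a_j+\varepsilon y)-X(t,a_j)\big)-F_j(t)y\big\|_{W^{2,4}(|y|<1)}\le C\eta^{1/4}.
\end{equation}
\end{Theorem}

For the third result, write $\partial_Z=Z\cdot\nabla$. We say that $\mu_0$ is \emph{striated} along a finite family $\mathcal Z$ of divergence-free $W^{1,4}$ vector fields if
\[
I(\mathcal Z):=\inf_x\max_{Z\in\mathcal Z}|Z(x)|>0\quad\hbox{and}\quad \partial_Z\mu_0=\dv(\mu_0Z)\in L^4\ \hbox{ for all }Z\in\mathcal Z .
\]
Every viscosity in $W^{1,4}$ is striated, and so is every smooth patch.

\begin{Theorem}\label{T3}
Let $(\rho_0^*,\mu_0^*,u_0^*)$ satisfy \eqref{data}, with $\mu_0^*$ striated along $\mathcal Z$. Assume that the corresponding solution is globally regular, which is always the case if $\mu_0^*$ is constant. For every $N>0$ there is $\varepsilon_0>0$ such that all data satisfying \eqref{data}, $\|u_0\|_{H^1}\le N$ and
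\begin{equation}\label{close}
\|(\rho_0-\rho_0^*,\mu_0-\mu_0^*)\|_{L^1}+\|u_0-u_0^*\|_{L^2}+\sum_{Z\in\mathcal Z}\|\partial_Z(\mu_0-\mu_0^*)\|_{L^4}\le\varepsilon_0
\end{equation}
have a unique globally regular solution. If the data are smooth, so is the solution.
\end{Theorem}

The bounds in \eqref{data} are arbitrary, and no control of $\mu_0$ transversal to $\mathcal Z$ is required.

\begin{Corollary}\label{C}
\begin{enumerate}
\item[(i)] Let $\mu(\cdot)$ be any continuous positive viscosity law, let $u_0\in H^1$ be divergence-free, and let $\underline\rho\le1\le\bar\rho$. Let $\phi$ be smooth with $\nabla\phi\ne0$ on $\{|\phi|\le2a\}$. There is $\varepsilon_0>0$ such that the solution with data $\rho_0=r(\phi)$, $\mu_0=\mu(\rho_0)$, $u_0$ is globally regular for every measurable $r:\mathbb R\to[\underline\rho,\bar\rho]$ which equals $1$ outside a subset of $[-a,a]$ of measure at most $\varepsilon_0$.
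\item[(ii)] In Theorems \ref{T1} and \ref{T2}, global regularity persists if, in a sufficiently thin neighborhood of $\partial\Omega_0$, $\rho_0$ and $\mu_0$ are replaced by any functions of the signed distance to $\partial\Omega_0$ satisfying \eqref{data}.
\end{enumerate}
In both cases smooth data give global smooth solutions.
\end{Corollary}

\begin{Remark}\rm
To the best of our knowledge, these are the first global regularity results for \eqref{ins} which allow an arbitrary large velocity together with a large viscosity jump. They do not settle Lions' problem for all smooth data. Our thresholds depend on the size of the velocity, and those in Theorems \ref{T2} and \ref{T3} come from a compactness argument and are not explicit.
\end{Remark}

\begin{Remark}\rm
Several tools are borrowed. Striated regularity goes back to Chemin \cite{Ch}. Lemma \ref{stri} is a version of the estimate of Liao--Zimmermann \cite{LZ} by means of tangential derivatives and shear stress. The estimates for $\dot u$ follow Hoff \cite{Ho} and Desjardins \cite{D}, and the Lagrangian proof of uniqueness follows Danchin--Mucha \cite{DM13}. Rigid bodies were obtained as high-viscosity limits of weak solutions in \cite{SST}. Section 4.2 uses Eshelby's theorem \cite{E,BEK} and the method of reflections; see H\"ofer \cite{Hof} for its use in dynamical problems.
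\end{Remark}

\textbf{Notations.} We write $\|\cdot\|_r$ for the norm of $L^r(\T)$, $f=\rho\dot u$, $(\nabla u)_{ij}=\partial_ju_i$, $(\dv G)_i=\partial_jG_{ij}$ and $Z^\perp=(-Z_2,Z_1)$. A dot denotes $\partial_t+u\cdot\nabla$. We denote by $\D^\circ w$ the trace-free part of $\D w$, by $\mathbb P$ the Leray projector, and set $\mathbb Q=I-\mathbb P$.

Section 2 contains the elliptic and energy estimates. Section 3 gives the local theory. The three theorems are proved in Section 4.

\section{Preliminary estimates}

\subsection{Basic facts on the Stokes system}
Consider, with $\int g=\int\pi=0$,
\begin{equation}\label{st}
-\dv(2\mu\D w)+\nabla\pi=\dv G,\qquad \dv w=g .
\end{equation}

\begin{Lemma}\label{mey}
There are $p\in(2,4]$ and $C$, depending only on $\underline\mu,\bar\mu$, such that for every measurable $\mu$ with $\underline\mu\le\mu\le\bar\mu$ and every $r\in[2,p]$,
\begin{equation}\label{W1r}
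\|\nabla w\|_r+\|\pi\|_r\le C(\|G\|_r+\|g\|_r).
\end{equation}
\end{Lemma}
\begin{proof}
This is Meyers' argument \cite{Me}. Subtracting $\nabla\Delta^{-1}g$, we may take $g=0$. Let $\Pi$ be the orthogonal projection onto symmetric gradients of divergence-free fields. Then
\[
\D w=\Pi\big((1-\mu/\bar\mu)\D w-G/(2\bar\mu)\big).
\]
By the Riesz--Thorin theorem the norm of $\Pi$ on $L^r$ tends to $1$ as $r\to2$. Hence this equation is solved by a Neumann series for $r$ close to $2$. Korn's inequality and the equation then bound $\nabla w$ and $\pi$.
\end{proof}

This exponent $p$ is fixed from now on. We shall also use the following known facts.
\begin{enumerate}
\item[(F1)] If $\mu$ is constant on each side of a $C^1$ interface, then \eqref{st} is solvable with the estimate \eqref{W1r} for every $r\in(1,\infty)$. The constant depends on $r$, $\underline\mu$, $\bar\mu$ and the $C^1$ character of the interface \cite{DK}.
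\item[(F2)] For smooth boundaries and $1<r<\infty$, the Dirichlet, traction and transmission problems for the Stokes system, with prescribed divergence, satisfy the (piecewise) $W^{2,r}\times W^{1,r}$ estimates of \cite{ADN}; see also \cite{PS}.
\item[(F3)] $\big|\int g\det\nabla w\,dx\big|\le C\|\nabla g\|_2\|\nabla w\|_2^2$ for $g,w\in H^1(\T)$ \cite{CLMS}.
\end{enumerate}
Multiplication maps $W^{1,4}\times W^{1,r}$ into $W^{1,r}$ for $2\le r\le4$. Therefore a change of variables which is $\delta$-close to the identity in $W^{2,4}$ perturbs the operators in (F2) by $O(\delta)$ in operator norm. For these $r$, the estimates (F2) thus hold uniformly on small $W^{2,4}$ perturbations of a compact family of smooth domains.

\subsection{Regularity results}
Let $\dv\sigma=f$, $\dv u=0$ and $\dv Z=0$, with $\mu,u,P$ smooth. Put
\[
w=\partial_Zu,\qquad \pi=\partial_ZP,\qquad \tau=\sigma Z^\perp,\qquad G_1=2(\partial_Z\mu)\D u-2\mu\sym(\nabla u\nabla Z).
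\]
Then $\partial_Z\sigma=2\mu\D w-\pi I+G_1$. Applying $\partial_Z$ to the equations gives
\begin{equation}\label{wsys}
-\dv(2\mu\D w)+\nabla\pi=\dv\big(G_1-f\otimes Z-\sigma\nabla Z^T\big),\qquad \dv w=\tr(\nabla u\nabla Z).
\end{equation}
Using $\dv\sigma=f$ once more, we find
\begin{equation}\label{tau}
\partial_1\tau_i=\sigma_{ik}\partial_1Z_k^\perp-Z_2f_i+\partial_Z\sigma_{i2},\qquad
\partial_2\tau_i=\sigma_{ik}\partial_2Z_k^\perp+Z_1f_i-\partial_Z\sigma_{i1}.
\end{equation}
Lemma \ref{mey} applied to \eqref{wsys} yields
\begin{equation}\label{tame}
\|w\|_{W^{1,p}}\le C\big(\|f\|_p+\|h\|_\infty\big)\big(\|Z\|_{W^{1,p}}+\|\partial_Z\mu\|_p\big),
\end{equation}
with $C=C(\underline\mu,\bar\mu)$. We measure the geometry of $\mu$ by
\[
M=\sum_{Z\in\mathcal Z}\big(\|Z\|_{W^{1,p}}+\|\partial_Z\mu\|_p\big)+I(\mathcal Z)^{-1}.
\]

\begin{Lemma}\label{stri}
With a constant $C$ depending only on $\underline\mu$, $\bar\mu$, the number of fields and an upper bound for $M$, we have $\|h\|_6\le C\|f\|_2$ and
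\begin{equation}\label{LL}
\|h\|_\infty\le C\|f\|_4,\qquad \|\nabla u\|_s\le C\|\nabla u\|_2^{2/s}\|f\|_2^{1-2/s}\quad(s=3,4).
\end{equation}
\end{Lemma}
\begin{proof}
Where $Z\ne0$, let $e=Z/|Z|$ and $n=e^\perp$. Then $\nabla u\,e=w/|Z|$ and
\begin{equation}\label{alg}
\begin{gathered}
n\cdot\nabla u\,n=-e\cdot\nabla u\,e,\qquad e\cdot\nabla u\,n=\mu^{-1}e\cdot\sigma n-n\cdot\nabla u\,e,\\
P=2\mu\,n\cdot\nabla u\,n-n\cdot\sigma n .
\end{gathered}
\end{equation}
With $b=Z\cdot\tau=2\mu Z\cdot\D u\,Z^\perp$, this gives the pointwise bounds
\[
h\le C\sum_Z(|w|+|\tau|),\qquad |\nabla u|\le C\sum_Z(|w|+|b|).
\]

Let $r\in\{2,p\}$ and $1/r=1/p+1/r^*$, and set $S_r=\sum_Z\|(w,\tau)\|_{W^{1,r}}$. The energy estimate gives $\|h\|_2\le C\|f\|_2$. By \eqref{wsys}, \eqref{tau} and Lemma \ref{mey},
\[
S_r\le C(\|f\|_r+\|h\|_{r^*}).
\]
The embedding $W^{1,r}\subset L^{r^*}$ is compact, so $\|h\|_{r^*}\le\delta S_r+C_\delta\|h\|_2$ for every $\delta>0$. Hence $S_r\le C\|f\|_r$, which gives the bounds on $h$.

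Finally, $\|(w,b)\|_{H^1}\le CS_2$ and $\|(w,b)\|_2\le C\|\nabla u\|_2$. The Gagliardo--Nirenberg inequality for $(w,b)$ gives the bound on $\|\nabla u\|_s$.
\end{proof}

\subsection{The \emph{a priori} estimates}
Set
\[
E=\int\mu|\D u|^2,\qquad A=\int\rho|\dot u|^2,\qquad B=\|\nabla\dot u\|_2^2,\qquad J=-2\int P\det\nabla u .
\]

\begin{Lemma}\label{ids}
Smooth solutions of \eqref{ins} satisfy, with $C=C(\underline\mu)$,
\begin{gather}
E'+A=J,\label{I1}\\
(\tfrac12A-J)'+\tfrac12\underline\mu B\le C\|\sigma\|_4^2\|\nabla u\|_4^2,\label{I2}\\
\partial_t\mathbb P(\rho\dot u)=\mathbb P\dv\big(2\mu\D^\circ\dot u-\sigma\nabla u^T-\rho\dot u\otimes u\big).\label{I3}
\end{gather}
\end{Lemma}
\begin{proof}
Since $\nabla u$ is a trace-free $2\times2$ matrix, $(\nabla u)^2=-(\det\nabla u)I$. The material derivative of $\nabla u$ is $\nabla\dot u-(\nabla u)^2$. Therefore $\dv\dot u=-2\det\nabla u$, and the material derivative of $\D u$ is $\D^\circ\dot u$. Testing the momentum equation with $\dot u$ gives \eqref{I1}.

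The material derivative of the momentum equation is
\[
\rho\ddot u=\dv\big(2\mu\D^\circ\dot u-\dot PI-\sigma\nabla u^T\big),
\]
which gives \eqref{I3}. We test this equation with $\dot u$. Since $\tr(\nabla u)^3=0$,
\[
\int\dot P\dv\dot u=J'-2\int P\tr(\nabla u\nabla\dot u).
\]
Moreover, $2\|\D^\circ\dot u\|_2^2=B$ and $|P|\le|\sigma|$. Hence
\[
(\tfrac12A-J)'+\underline\mu B\le C\int|\sigma||\nabla u||\nabla\dot u|,
\]
and \eqref{I2} follows from Young's inequality.
\end{proof}

We call a regular solution \emph{suitable} if it satisfies \eqref{I1}--\eqref{I3} in distributions and $E(0^+)\le E_0$. For such a solution $J\in L^1_t$, so $E$ has a continuous representative. The constants in the next lemma do not depend on $\bar\mu$.

\begin{Lemma}\label{dyn}
Let a suitable solution on $[0,T]$ satisfy, for a.e.\ $t$,
\begin{equation}\label{H}
|J|\le\tfrac14A+KE^2,\qquad \|\sigma\|_4^2\|\nabla u\|_4^2\le KE^{1/2}A^{3/2}.
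\end{equation}
There are $\nu>0$ and $C$, depending only on $K,\underline\rho,\bar\rho,\underline\mu$ and $\|u_0\|_2$, such that
\begin{gather}
\sup_t e^{2\nu t}E+\int_0^Te^{2\nu t}A\le C(1+E_0),\label{b1}\\
\sup_t te^{\nu t}A+\int_0^Tte^{\nu t}B\le C(1+E_0)^2,\label{b2}\\
\int_s^t\|\dot u\|_4\le C(1+E_0)^{3/4}\Big(\int_s^t t'^{-1/2}e^{-\nu t'}dt'\Big)^{1/2}\quad(0\le s\le t\le T).\label{b3}
\end{gather}
\end{Lemma}
\begin{proof}
By a Galilean transformation we may assume $\int\rho u=0$. Also $\int\rho\dot u=0$, so Poincar\'e's inequality applies to $u$ and to $\dot u$. The energy equality then gives $\int_0^Te^{2\nu t}E\le C$ for some $\nu>0$.

By \eqref{I1} and \eqref{H}, $E'+\frac34A\le KE^2$. Gronwall's lemma with the weight $e^{2\nu t}$ gives \eqref{b1}. With the weight $t$ it gives $\sup tE\le C$.

Let $Y$ be the left side of \eqref{b2}. We have
\[
\tfrac14A-KE^2\le\tfrac12A-J\le\tfrac34A+KE^2 .
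\]
Multiply \eqref{I2} by $te^{\nu t}$, whose derivative is at most $e^{2\nu t}$, and integrate. There is no boundary term at $t=0$, because $\frac12A-J$ is integrable. We obtain
\[
Y\le C(1+E_0)^2+C\int_0^T(te^{\nu t}A)^{1/2}(tE)^{1/2}e^{\nu t/2}A\le C(1+E_0)^2+CY^{1/2}(1+E_0).
\]
This proves \eqref{b2}. Finally, $\|\dot u\|_4\le CA^{1/4}B^{1/4}$, and H\"older's inequality gives \eqref{b3}.
\end{proof}

\begin{Lemma}\label{LH}
The bounds on $\|\nabla u\|_3$ and $\|\nabla u\|_4$ in \eqref{LL} imply \eqref{H}, with $K$ depending only on their constant and on the bounds in \eqref{data}.
\end{Lemma}
\begin{proof}
Write $P=P_1+P_2$, where $P_1=\Delta^{-1}\dv\dv(2\mu\D u)$ and $P_2=-\Delta^{-1}\dv f$. By (F3),
\[
|J|\le C\|\nabla u\|_3^3+C\|f\|_2\|\nabla u\|_2^2\le C\|f\|_2E .
\]
Since $\|\nabla u\|_2\le C\|f\|_2$, we also have $\|\sigma\|_4\le C(\|\nabla u\|_4+\|f\|_2)\le C\|f\|_2$. Both inequalities in \eqref{H} follow.
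\end{proof}

\section{Local well-posedness of (\ref{ins})}

\begin{Lemma}\label{uniq}
Two regular solutions with the same data coincide.
\end{Lemma}
\begin{proof}
Let $u=u_1$, and take material derivatives along $u$. Put
\[
\Phi=X_2\circ X_1^{-1}=\id+\xi,\qquad v=u_2\circ\Phi,\qquad \mathsf C=\operatorname{cof}\nabla\xi .
\]
Then $\dot\xi=v-u$, and $\mathsf C$ is linear in $\nabla\xi$. Let $H=\|h_1\|_\infty+\|h_2\|_\infty$ and $U=\|u_1\|_\infty+\|u_2\|_\infty$. By the definition of a regular solution and interpolation, $tH^2$, $U^2$ and $t\|\dot v\|_4^2$ are integrable in time.

We transport the equations for $u_2$ by $\Phi$ and use Piola's identity. Subtracting the equations for $u_1$, we get
\[
\rho\ddot\xi-\dv(2\mu\D\dot\xi)+\nabla\pi=\dv G,\qquad \dv\dot\xi=\dv R=-\mathsf C:\nabla v,
\]
where $|G|\le CH|\nabla\xi|$ and $R=-\mathsf C^Tv$. Set $a=\mathbb QR$. Then $z=\dot\xi-a$ is divergence-free and vanishes at $t=0$, and $\|\nabla a\|_2\le CH\|\nabla\xi\|_2$.

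Since $\dv(u\cdot\nabla R)=\dv(R\cdot\nabla u+u\dv R)$,
\[
\dot a=u\cdot\nabla a+\mathbb Q(\dot R-R\cdot\nabla u-u\dv R).
\]
The material derivative of $\nabla\xi$ is $\nabla\dot\xi-\nabla\xi\nabla u$. Hence $\dot a=a_1+a_2$, with
\[
\|a_1\|_2\le CU(\|\nabla\dot\xi\|_2+H\|\nabla\xi\|_2),\qquad \|a_2\|_{4/3}\le C\|\dot v\|_4\|\nabla\xi\|_2 .
\]
The same formula gives $\|\nabla\xi\|_2^2\le Ct\mathcal D$, where $\mathcal D(t)=\int_0^t\|\nabla\dot\xi\|_2^2$.

Testing the equation for $\ddot\xi$ with $z$, we obtain
\[
\frac d{dt}\Big(\int\rho|z|^2+c\mathcal D\Big)\le C(1+U^2)\|z\|_2^2+Ct(H^2+\|\dot v\|_4^2)\mathcal D
\]
for some $c>0$. By Gronwall's lemma $z$ and $\mathcal D$ vanish, and so $\xi=0$.
\end{proof}

\begin{Lemma}\label{comp}
Let $(\rho_n,\mu_n,u_n)$ be suitable solutions on $[0,T]$ which satisfy \eqref{data}, \eqref{H} and $\|h_n\|_\infty\le K\|\dot u_n\|_4$ with uniform constants. Assume that the data converge in $L^1\times L^1\times L^2$ and that the initial velocities are bounded in $H^1$. Then the limiting data have a regular solution on $[0,T]$, and:
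\begin{itemize}
\item the flows and their inverses converge uniformly, and $(\rho_n,\mu_n)\to(\rho,\mu)$ in $C_tL^1$;
\item $(\nabla u_n,P_n,\dot u_n)\to(\nabla u,P,\dot u)$ in $L^2(s,T;L^2)$ for every $s>0$;
\item $\dot u_n\to\dot u$ in $L^1(0,T;L^4)$.
\end{itemize}
\end{Lemma}
\begin{proof}
By Lemma \ref{uniq} we may pass to subsequences. Lemma \ref{dyn} gives uniform bounds in all the spaces which define regular solutions, with $\|h_n\|_\infty$ equi-integrable. By the Aubin--Lions lemma $u_n\to u$ in $C_tL^2$, and by interpolation also in $L^1_tL^\infty$. So the flows converge, and $\rho_n,\mu_n$ converge with them. The limit is a regular solution. Moreover,
\[
\iint2\mu_n|\D u_n|^2=-\iint\rho_n\dot u_n\cdot u_n\ \longrightarrow\ -\iint\rho\dot u\cdot u=\iint2\mu|\D u|^2,
\]
so $\nabla u_n$ converges strongly in $L^2_{t,x}$.

On $[s,T]$ the sequence $\dot u_n$ is bounded in $L^2_tH^1$. By \eqref{I3} and the Aubin--Lions lemma, $\mathbb P(\rho_n\dot u_n)$ converges strongly in $L^2_tH^{-1}$. Also $\mathbb Q\dot u_n=\mathbb Q(u_n\cdot\nabla u_n)$ converges strongly in $L^2_tL^{3/2}$, and hence in $L^2_tL^2$. We can therefore pass to the limit in
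\[
\iint\rho_n|\dot u_n|^2=\iint\mathbb P(\rho_n\dot u_n)\cdot\dot u_n+\iint\rho_n\dot u_n\cdot\mathbb Q\dot u_n .
\]
It follows that $\dot u_n$ converges strongly in $L^2(s,T;L^2)$. The formula for the pressure in Lemma \ref{LH} gives the convergence of $P_n$. The last assertion follows by interpolation and \eqref{b3}.
\end{proof}

We transport each field of $\mathcal Z$ by $\dot Z=\partial_Zu$. Then $\dv Z=0$ is preserved, $\partial_Z\mu$ is constant along trajectories, and
\begin{equation}\label{gradZ}
(\partial_t+u\cdot\nabla)\nabla Z=\nabla w-\nabla Z\nabla u,\qquad w=\partial_Zu .
\end{equation}
We write $M(t)$ for the corresponding value of $M$.

We use the classical local theory for smooth data: there is a unique smooth solution, which continues as long as $\sup\|u\|_{H^1}+\int\|\nabla u\|_\infty dt$ is finite. See \cite{CK}, whose argument uses the relation $\mu=\mu(\rho)$ only through the transport equation for $\mu$.

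\begin{Proposition}\label{loc}
If $M(0)<\infty$, then \eqref{ins} has a unique regular solution on a maximal interval $[0,T_{\max})$, with $T_{\max}>0$. This solution is suitable, $M$ is locally bounded, and \eqref{wsys}--\eqref{tame} hold for a.e.\ $t$. If
\begin{equation}\label{crit}
\sup_{t<T_{\max}}\|u\|_{H^1}+\int_0^{T_{\max}}(\|h\|_\infty+\|\dot u\|_4)\,dt<\infty,
\end{equation}
then $T_{\max}=\infty$ and $\sup_tM(t)<\infty$.
\end{Proposition}
\begin{proof}
First let $\rho_0,\mu_0,u_0$ be smooth. On an interval where $M\le M_1$, Lemmas \ref{stri} and \ref{LH} give \eqref{H}, so Lemma \ref{dyn} applies. From \eqref{tame}, \eqref{LL} and \eqref{gradZ} we get
\begin{equation}\label{Mgrow}
M(t)\le M(s)+C(M_1)\int_s^t\|\dot u\|_4\qquad(s\le t).
\end{equation}
By \eqref{b3}, the smooth solution exists and satisfies $M\le2M(0)$ up to a time $T_0>0$. This time depends only on $M(0)$, $\|u_0\|_{H^1}$ and the bounds in \eqref{data}.

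For general data we mollify $\rho_0,\mu_0,u_0$ and keep $\mathcal Z$ unchanged. The commutator lemma of \cite{DL} shows that $\partial_Z\mu_{0,n}\to\partial_Z\mu_0$ in $L^p$. Lemma \ref{comp} then gives a regular solution on $[0,T_0]$.

By Lemma \ref{stri}, $h_n$ is bounded in $L^\infty(s,T_0;L^6)$. Thus $\sigma_n$ and $\nabla u_n$ converge in $L^4(s,T_0;L^4)$, and \eqref{I1}--\eqref{I3} pass to the limit. The inequality $E_n(t)\le E_n(0)+Ct$ gives $E(0^+)\le E_0$. The fields $Z_n$ converge uniformly and weakly in $W^{1,p}$, and $w_n$ and $\pi_n$ converge weakly. So \eqref{wsys}, \eqref{tau} and \eqref{gradZ} pass to the limit. Lemma \ref{mey} gives \eqref{tame}.

The estimate \eqref{tame} is linear in the norms of $Z$ and $\partial_Z\mu$. Also $I(\mathcal Z(t))\ge I(\mathcal Z(0))\exp(-\int_0^t\|\nabla u\|_\infty)$. By Gronwall's lemma, $M(t)$ is bounded in terms of $M(0)$ and $\int_0^t(\|h\|_\infty+\|\dot u\|_4)$. Restarting the construction and using Lemma \ref{uniq} proves the remaining assertions.
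\end{proof}

If $\mu$ is constant, \eqref{LL} consists of the classical Stokes estimates and holds at all times with a fixed constant. Lemmas \ref{dyn} and \ref{LH} then give \eqref{crit}. So the solution is globally regular, and $\int_0^\infty\|\nabla u\|_\infty dt$ is bounded in terms of $\|u_0\|_{H^1}$ and the bounds in \eqref{data}.

We next describe the families $\mathcal Z$ that we need. Let $\phi$ be smooth with $\nabla\phi\ne0$ on $\{|\phi|\le2a\}$. Take $\nabla^\perp\phi$, together with finitely many smooth divergence-free fields which are supported in $\{|\phi|>a\}$ and have no common zero in $\{|\phi|\ge2a\}$. Then $I(\mathcal Z)>0$. If $m$ is bounded and is constant on $(-\infty,-a)$ and on $(a,\infty)$, then
\begin{equation}\label{family}
\partial_Z\big(m(\phi)\big)=0\qquad\hbox{for all }Z\in\mathcal Z .
\end{equation}
In particular, Proposition \ref{loc} applies to smooth patches.

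\begin{Lemma}\label{patch}
Let $\mu_0$ be constant inside and outside a smooth open set $\Omega_0$. Then the restriction of $X$ to $\Omega_0$ belongs to $C([0,T_{\max});W^{2,4}(\Omega_0))$.
\end{Lemma}
\begin{proof}
Let $T<T_{\max}$, and let $\phi$ be a defining function of $\Omega_0$. The field $\nabla^\perp(\phi\circ X^{-1})$ belongs to $\mathcal Z(t)$ and is H\"older continuous. Hence the boundaries of $\Omega(t)=X(t,\Omega_0)$ are uniformly $C^1$ on $[0,T]$, and (F1) holds with a uniform constant.

Regard \eqref{wsys}, with $\partial_Z\mu=0$, as the definition of a linear map $Z\mapsto w$, where $\int w=0$. This map is bounded on both $W^{1,p}$ and $W^{1,4}$, with norm at most $C(\|f\|_4+\|h\|_\infty)\in L^1(0,T)$. Since $X$ is bi-Lipschitz, $\dot Z=w$ is a linear ordinary differential equation for $Z\circ X$ in each of these spaces. By uniqueness in $W^{1,p}$, we get $Z\in L^\infty_tW^{1,4}$.

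By \eqref{wsys} and \eqref{tau}, $w$ and $\tau$ belong to $L^1_tW^{1,4}$. Since $\mu$ is constant in $\Omega(t)$, \eqref{alg} shows that $\|\nabla u\|_{W^{1,4}(\Omega(t))}$ is integrable in time. The lemma follows from $\partial_t\nabla X=(\nabla u\circ X)\nabla X$.
\end{proof}

\section{Global well-posedness of (\ref{ins})}

\subsection{Proof of Theorem \ref{T1}}
We call $\Omega$ \emph{admissible} if $\Omega=\mathcal R\circ(\id+\zeta)(\Omega_0)$, where $\mathcal R$ is a rigid motion and $\|\zeta\|_{W^{2,4}(\Omega_0)}\le\delta$. We fix $\delta>0$ so small that all these domains embed in $\T$, and that (F2) holds uniformly on them and on their complements. This is possible because the domains $\mathcal R\Omega_0$ form a compact family.

\begin{Lemma}\label{stiff}
There are $\Lambda_1$ and $C$, depending only on $\Omega_0$, with the following property. Let $\Omega$ be admissible and $\Lambda\ge\Lambda_1$, and let $\mu=\Lambda$ in $\Omega$ and $\mu=1$ outside. Let $u\in H^1$ solve $\dv\sigma=f$, $\dv u=0$. Then $u|_\Omega$ is the sum of a rigid velocity field and a field $g$, and for $r=2,4$,
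\begin{equation}\label{stiffest}
\Lambda\|g\|_{W^{2,r}(\Omega)}+\|(\nabla u,\sigma)\|_{W^{1,r}(\Omega)}+\|(\nabla u,\sigma)\|_{W^{1,r}(\T\setminus\overline\Omega)}\le C\|f\|_r .
\end{equation}
\end{Lemma}
\begin{proof}
Let $V$ be the space of divergence-free $H^1(\T)$ fields which are rigid on $\Omega$. Let $g\in W^{2,r}(\Omega)$ be divergence-free and $L^2$-orthogonal to the rigid fields. We extend it to a divergence-free field $\tilde g$ on $\T$ by extending its stream function.

Since $\int f=0$, the Lax--Milgram theorem gives $U\in\tilde g+V$, unique up to a constant, such that
\[
\int_{\T\setminus\Omega}2\D U:\D\psi=-\int_{\T}f\cdot\psi\qquad\hbox{for all }\psi\in V .
\]
It satisfies $\|\nabla U\|_2\le C(\|f\|_2+\|g\|_{H^1})$. Outside $\Omega$, $U$ solves a Dirichlet problem for the Stokes system. By (F2), its stress $\sigma^-$, with pressure of mean zero, satisfies
\[
\|(\nabla U,\sigma^-)\|_{W^{1,r}(\T\setminus\overline\Omega)}\le C(\|f\|_r+\|g\|_{W^{2,r}(\Omega)}).
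\]

The variational equation also gives $\int_{\partial\Omega}\sigma^-n\cdot\psi=\int_\Omega f\cdot\psi$ for every rigid field $\psi$. This is the solvability condition for the traction problem
\[
\dv\sigma^+=f,\quad \sigma^+=2\Lambda\D g'-P^+I,\quad \dv g'=0\ \hbox{ in }\Omega,\qquad \sigma^+n=\sigma^-n\ \hbox{ on }\partial\Omega .
\]
Take the solution $g'$ which is orthogonal to the rigid fields. Applying (F2) to $\Lambda g'$, we get
\[
\Lambda\|g'\|_{W^{2,r}}+\|\sigma^+\|_{W^{1,r}}\le C(\|f\|_r+\|g\|_{W^{2,r}}).
\]
For large $\Lambda$ the affine map $g\mapsto g'$ is therefore a contraction. At its fixed point, $U$ is a weak solution of $\dv\sigma=f$ on $\T$. Hence $U$ equals $u$ up to a constant, and \eqref{stiffest} follows.
\end{proof}

Consider the solution given by Proposition \ref{loc}. In $\Omega(t)=X(t,\Omega_0)$, decompose $u$ into its $L^2$ projection on the rigid fields and a remainder $g$. Let $\mathcal R(t)$ be the flow of the rigid part, and put $\zeta=\mathcal R^{-1}\circ X-\id$. By Lemma \ref{patch}, $\zeta$ is continuous in $W^{2,4}(\Omega_0)$.

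Let $c>0$ be a small constant, to be fixed below, and let $T\le T_{\max}$ be the largest time such that
\begin{equation}\label{boot1}
\|\zeta\|_{W^{2,4}(\Omega_0)}\le\delta\quad\hbox{and}\quad E\le c\Lambda^2\qquad\hbox{on }(0,T).
\end{equation}
Since $E_0\le\Lambda\|\nabla u_0\|_2^2$, the assumption on $\Lambda$ gives $T>0$.

\medskip\noindent\textbf{Step 1.} We verify \eqref{H} on $(0,T)$ with $K$ independent of $\Lambda$.

By \eqref{stiffest}, and Ladyzhenskaya's inequality on each side of $\partial\Omega(t)$,
\[
\|\sigma\|_4\le C\|f\|_2,\qquad \|\nabla u\|_4^2\le CE^{1/2}\|f\|_2 .
\]
This is the second inequality in \eqref{H}.

For the first one, let $\tilde P\in H^1(\T)$ extend the exterior pressure, with $\|\tilde P\|_{H^1}\le C\|f\|_2$. By (F3),
\[
|J|\le C\|f\|_2E+2\|P-\tilde P\|_{L^2(\Omega(t))}\|\nabla u\|_{L^4(\Omega(t))}^2 .
\]
Inside the drop $\nabla^2u=\nabla^2g$, so \eqref{stiffest} gives
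\[
\|\nabla u\|_{L^4(\Omega(t))}^2\le C\big(E+\Lambda^{-1}E^{1/2}\|f\|_2\big).
\]
Consequently,
\[
|J|\le CA^{1/2}E+C\Lambda^{-1}E^{1/2}A .
\]
We fix $c$, depending only on $\Omega_0$ and $\bar\rho$, so that the last term is at most $A/8$ under \eqref{boot1}. Young's inequality completes the proof of \eqref{H}.

\medskip\noindent\textbf{Step 2.} We improve \eqref{boot1}.

Lemma \ref{dyn} now gives, with $C$ independent of $\Lambda$,
\[
E\le C(1+E_0),\qquad \int_0^T\|\dot u\|_4\le C(1+E_0)^{3/4}.
\]
Up to a rotation, $\partial_t\zeta$ equals $g\circ X$. By \eqref{stiffest} with $r=4$,
\[
\|\zeta(t)\|_{W^{2,4}}\le C\int_0^t\|g\|_{W^{2,4}}\le C\Lambda^{-1}(1+E_0)^{3/4}\le C\Lambda^{-1/4}(1+\|\nabla u_0\|_2)^{3/2}.
\]
If the constant in Theorem \ref{T1} is large enough, both bounds in \eqref{boot1} improve by a factor of two. Hence $T=T_{\max}$. Since \eqref{stiffest} also gives $\|h\|_\infty\le C\|f\|_4$, condition \eqref{crit} holds. The solution is globally regular, and the last display gives \eqref{rigid}. \qed

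\subsection{Proof of Theorem \ref{T2}}
We begin with a single drop $\omega\subset\mathbb R^2$. Let $\mu_\omega=1+(\Lambda-1)\mathbf 1_\omega$. For a matrix field $H$ on $\omega$, let $(w,\pi)$, with $\nabla w,\pi\in L^2(\mathbb R^2)$, solve
\begin{equation}\label{one}
-\dv(2\mu_\omega\D w)+\nabla\pi=\dv\big(2(\Lambda-1)\mathbf 1_\omega\sym H\big),\qquad \dv w=0 .
\end{equation}
Put $\mathcal K_\omega H=H+\nabla w|_\omega$.

Let $\mathbb B$ be the unit disc. Eshelby's theorem \cite{E,BEK} states that if $\omega=F\mathbb B$ is an ellipse and $H$ is constant and trace-free, then $\mathcal K_\omega H$ is a constant trace-free matrix. We denote it by $\mathcal E_FH$. The energy estimate for \eqref{one} gives $\|\nabla w\|_{L^2}\le C(\Lambda)|H||\omega|^{1/2}$. Therefore
\begin{equation}\label{esh}
|\mathcal E_FH|\le c_\Lambda|H|,\qquad\hbox{with $c_\Lambda$ independent of $F$}.
\end{equation}
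In this subsection, $|\cdot|$ denotes the operator norm of a matrix.

\begin{Lemma}\label{drop}
For every $L$ there are $\delta_L,C_L>0$ with the following property. Let $F\in SL_2(\mathbb R)$, $|F|\le L$, and $\omega=(F+\zeta)(\mathbb B)$ with $\|\zeta\|_{W^{2,4}(\mathbb B)}\le\delta_L$. Then
\begin{gather*}
\|\mathcal K_\omega H\|_{L^s(\omega)}\le C_L\|H\|_{L^s(\omega)}\quad(s=3,4),\\
\|\mathcal K_\omega H\|_{W^{1,4}(\omega)}+\|(\nabla w,\pi)\|_{L^\infty(\mathbb R^2)}\le C_L\|H\|_{W^{1,4}(\omega)} .
\end{gather*}
If $H$ is constant and trace-free, then
\[
\|\mathcal K_\omega H-\mathcal E_FH\|_{W^{1,4}(\omega)}\le C_L\|\zeta\|_{W^{2,4}}|H| .
\]
\end{Lemma}
\begin{proof}
The ellipses $F\mathbb B$ form a compact family. For them, the first two estimates follow from the energy estimate and the local forms of (F1) and (F2). The same estimates hold for general data $G,g$ as in \eqref{st} which are supported in a fixed ball.

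Extend $\zeta\circ F^{-1}$ to a compactly supported map, and change variables by $\id+\zeta\circ F^{-1}$. Then \eqref{one} becomes the problem for $F\mathbb B$ with compactly supported errors $G,g$. In the relevant norm, $L^s$ or piecewise $W^{1,4}$, these errors are bounded by $C_L\|\zeta\|_{W^{2,4}}$ times the local norm of $(H,\nabla w,\pi)$. A Neumann series gives the first two estimates. It also shows that the transformed solution differs from the solution for $F\mathbb B$ by $O(\|\zeta\|_{W^{2,4}})$. This gives the third estimate.
\end{proof}

In particular, $\mathcal E_F$ is locally Lipschitz in $F$.

Now consider the solution given by Proposition \ref{loc}. Let $(U,P_U)$ solve the constant-coefficient problem
\[
\Delta U-\nabla P_U=f=\rho\dot u,\qquad \dv U=0\qquad\hbox{on }\T .
\]
Let $x_j(t)=X(t,a_j)$ and $\Omega_j(t)=X(t,B(a_j,\varepsilon))$. Define $F_j$ and $\zeta_j$ by
\begin{gather}
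F_j'=\big(\mathcal E_{F_j}\nabla U(x_j)\big)F_j,\qquad F_j(0)=I,\label{Fj}\\
\zeta_j(t,y)=\varepsilon^{-1}\big(X(t,a_j+\varepsilon y)-x_j(t)\big)-F_j(t)y .\notag
\end{gather}
Then $\det F_j=1$. By Lemma \ref{patch}, $\zeta_j$ is continuous in $W^{2,4}(\mathbb B)$.

Let $L_0$ bound $\int_0^\infty\|\nabla u^*\|_\infty dt$ for all solutions $u^*$ with $\rho=\mu=1$ and $\|u_0^*\|_{H^1}\le N$. Put
\[
L=2\exp\big(c_\Lambda(L_0+1)\big).
\]
Let $L'$ be a constant to be fixed below, and let $T\le T_{\max}$ be the largest time such that, on $[0,T)$ and for all $j$,
\begin{equation}\label{boot2}
|F_j|\le L,\qquad \|\zeta_j\|_{W^{2,4}}\le\delta_L,\qquad \int_0^t\|\nabla u\|_\infty\le L' .
\end{equation}
Below, $C$ may depend on $L$ but not on $L'$, while $C'$ may depend on both. We take $\eta$ small in terms of $L$ and $L'$.

\medskip\noindent\textbf{Step 1.} Elliptic estimates uniform in the number of drops.

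Let $\Sigma_j=2(\Lambda-1)\mathbf 1_{\Omega_j}\D u$. Then
\begin{equation}\label{refl}
-\Delta(u-U)+\nabla(P-P_U)=\dv\sum_j\Sigma_j .
\end{equation}
The kernel which gives $(\nabla(u-U),P-P_U)$ in terms of $\sum_j\Sigma_j$ is $O(|x|^{-2})$, and its gradient is $O(|x|^{-3})$. Near the origin it differs from the whole-plane kernel by a smooth function.

Separate the whole-plane contribution of $\Sigma_i$ from the rest. After rescaling by $\varepsilon$, this contribution solves \eqref{one}. Thus
\[
\nabla u=\mathcal K_{\Omega_i}(\nabla U+R_i)\qquad\hbox{in }\Omega_i,
\]
where $R_i$ collects the other drops and the smooth part of the kernel. By \eqref{boot2}, the points $x_j$ are at mutual distance at least $de^{-L'}$, and the drops have diameter at most $C\varepsilon$. Hence
\[
\|R_i\|_{L^\infty(\Omega_i)}+\varepsilon\|\nabla R_i\|_{L^\infty(\Omega_i)}\le C\sum_j\kappa_{ij}\,\varepsilon^{-2}\int_{\Omega_j}|\nabla u|,
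\]
with $\kappa_{ii}=\varepsilon^2$ and $\kappa_{ij}=\varepsilon^2|x_i-x_j|^{-2}$ for $i\ne j$. The matrix $(\kappa_{ij})$ is symmetric. Counting the points $x_j$ in dyadic annuli shows that $\sum_j\kappa_{ij}\le C'\eta$.

Lemma \ref{drop} and Schur's test give, for $s=3,4$,
\[
\|\nabla u\|_{L^s(\cup\Omega_j)}\le C\|\nabla U\|_s+C'\eta\|\nabla u\|_{L^s(\cup\Omega_j)} .
\]
We absorb the last term and apply the Calder\'on--Zygmund estimate to \eqref{refl}. This gives $\|\nabla u\|_s\le C\|\nabla U\|_s$. Since $\|\nabla U\|_2\le C\|\nabla u\|_2$ and $\|\nabla^2U\|_2\le C\|f\|_2$, the bounds on $\|\nabla u\|_s$ in \eqref{LL} follow.

Let $\|\cdot\|_i$ denote the $W^{1,4}$ norm on the rescaled drop $\varepsilon^{-1}(\Omega_i-x_i)$. We have
\[
\|\nabla U\|_\infty\le C\|f\|_4,\qquad \|\nabla U-\nabla U(x_i)\|_i\le C\varepsilon^{1/2}\|f\|_4 .
\]
The second estimate of Lemma \ref{drop} and the same absorption give
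\[
\max_i\|\nabla u\|_i\le C\|f\|_4,\qquad \|R_i\|_i\le C'\eta\|f\|_4 .
\]
At an arbitrary point of $\T$, we use Lemma \ref{drop} for the drop with the nearest center and the kernel bounds for the others. This gives $\|h\|_\infty\le C\|f\|_4$. So \eqref{LL} holds with a constant independent of $L'$.

Finally $\varepsilon^{1/2}\le C\eta^{1/4}$, and the third estimate of Lemma \ref{drop} gives
\begin{equation}\label{err}
\|\nabla u-\mathcal E_{F_i}\nabla U(x_i)\|_i\le\big(C\|\zeta_i\|_{W^{2,4}}+C'\eta^{1/4}\big)\|f\|_4 .
\end{equation}

\medskip\noindent\textbf{Step 2.} We improve the last two bounds in \eqref{boot2}.

By Lemmas \ref{dyn} and \ref{LH}, $\int_0^T(\|h\|_\infty+\|\dot u\|_4)\le C_1$, with $C_1$ independent of $L'$. We fix $L'=2C_1$. Next, $\zeta_i(t,0)=0$, $\zeta_i(0,\cdot)=0$, and
\[
\partial_t\nabla\zeta_i=\big(\mathcal E_{F_i}\nabla U(x_i)\big)\nabla\zeta_i+\big(\nabla u\circ X-\mathcal E_{F_i}\nabla U(x_i)\big)(F_i+\nabla\zeta_i).
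\]
By \eqref{err} and Gronwall's lemma,
\begin{equation}\label{zeta}
\|\zeta_i\|_{W^{2,4}}\le C'\eta^{1/4}\le\delta_L/2 .
\end{equation}

\medskip\noindent\textbf{Step 3.} We claim that $\int_0^T\|\nabla U\|_\infty\le L_0+1$ if $\eta$ is small enough.

Otherwise there is a sequence of counterexamples with $\eta_n\to0$. Along a subsequence, $u_{0,n}\to u_0^*$ in $L^2$ and $T_n\to T_\infty\in[0,\infty]$. The total area of the drops is $O(\eta_n)$, so $\rho_{0,n}$ and $\mu_{0,n}$ tend to $1$ in $L^1$.

We have $\|\nabla U_n\|_\infty\le C\|\dot u_n\|_4$. By \eqref{b3}, $T_\infty>0$, and there is $t<T_\infty$ such that
\[
\int_t^{T_n}\|\nabla U_n\|_\infty\le\tfrac12\qquad\hbox{for large }n .
\]
Lemma \ref{comp} applies on $[0,t]$. Its limit is the solution $u^*$ with $\rho=\mu=1$, and $f_n\to\dot u^*$ in $L^1(0,t;L^4)$. Therefore $\nabla U_n\to\nabla u^*$ in $L^1(0,t;L^\infty)$. Hence $\limsup_n\int_0^{T_n}\|\nabla U_n\|_\infty\le L_0+\frac12$, a contradiction.

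By the claim, \eqref{esh} and \eqref{Fj}, we have $|F_j|\le L/2$. All three bounds in \eqref{boot2} have improved, so $T=T_{\max}$. Then \eqref{crit} holds, the solution is globally regular, and \eqref{zeta} is \eqref{ell}. \qed

\subsection{Proof of Theorem \ref{T3}}
Constant viscosities were treated after Proposition \ref{loc}. To lighten the notation, we drop the star from the reference solution. By Proposition \ref{loc}, $M_*=\sup_tM(t)$ is finite.

It suffices to find $\varepsilon_0$ such that all \emph{smooth} data satisfying \eqref{close} with $2\varepsilon_0$ in place of $\varepsilon_0$ have a global smooth solution with $M\le M_*+2$. Indeed, Lemmas \ref{stri}, \ref{dyn} and \ref{LH} then give bounds on $[0,\infty)$ which are uniform in the data. Mollification and Lemma \ref{comp} extend them to the general case.

Suppose that no such $\varepsilon_0$ exists. Then there are smooth data for which the left side of \eqref{close} tends to zero, and first times $T_n<\infty$ at which $M_n(T_n)=M_*+2$. On $[0,T_n]$, the estimates \eqref{LL}, \eqref{b3} and \eqref{Mgrow} hold uniformly in $n$. Along a subsequence, $T_n\to T_\infty\in(0,\infty]$, and there is $t_1<T_\infty$ such that
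\begin{equation}\label{tail}
M_n(T_n)\le M_n(t_1)+1\qquad\hbox{for large }n .
\end{equation}
We show that $M_n(t_1)\to M(t_1)$, which contradicts \eqref{tail}.

Lemma \ref{comp} applies on $[0,t_1]$, and its limit is the reference solution. The flows $X_n$ preserve area and converge uniformly, as do their inverses. Hence
\begin{equation}\label{compo}
g\circ X_n^{\pm1}\to g\circ X^{\pm1}\quad\hbox{in $L^p$, for every $g\in L^p$}.
\end{equation}
It follows that $\partial_{Z_n}\mu_n\to\partial_Z\mu$ in $C_tL^p$. By compactness, $Z_n\to Z$ uniformly. It remains to estimate
\[
d_n(t)=\|\nabla Z_n(t)-\nabla Z(t)\|_p .
\]

Put $Q=\nabla w-\nabla Z\nabla u$, and define $Q_n$ in the same way. Subtract the systems \eqref{wsys} for $w_n$ and $w$, and apply Lemma \ref{mey} with viscosity $\mu_n$. We get
\[
\|Q_n-Q\|_p\le C\|h_n\|_\infty\,d_n+Ce_n,
\]
where
\[
\begin{aligned}
e_n={}&\|(\mu_n-\mu)\D w\|_p+\|f_n\otimes Z_n-f\otimes Z\|_p+\|h_n\|_\infty\|\partial_{Z_n}\mu_n-\partial_Z\mu\|_p\\
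&+\big\|(|\nabla Z|+|\partial_Z\mu|)\big(|\nabla u_n-\nabla u|+|P_n-P|+|\mu_n-\mu|\,|\nabla u|\big)\big\|_p .
\end{aligned}
\]
Along a subsequence, for a.e.\ $t$, the functions $\mu_n,\nabla u_n,P_n$ converge in measure and $\dot u_n$ converges in $L^4$. By \eqref{LL}, $\|h_n\|_\infty$ is then bounded at such a time. Dominated convergence gives $e_n(t)\to0$. Moreover,
\[
e_n\le C\big(\|\dot u_n\|_4+\|\dot u\|_4+\|h\|_\infty\big),
\]
and the right side converges in $L^1(0,t_1)$. So $e_n\to0$ in $L^1(0,t_1)$.

We now integrate \eqref{gradZ} along $X_n$ and along $X$, and subtract:
\[
d_n(t)\le\int_0^t\|Q_n-Q\|_p+\|\nabla Z\circ X_n-\nabla Z\circ X\|_p+\int_0^t\|Q\circ X_n-Q\circ X\|_p .
\]
Since $\nabla Z\in C_tL^p$ and $Q\in L^1_tL^p$, the last two terms tend to zero uniformly in $t$, by \eqref{compo}. The integrals $\int_0^{t_1}\|h_n\|_\infty$ are bounded, so Gronwall's lemma gives $d_n(t_1)\to0$. Therefore $M_n(t_1)\to M(t_1)\le M_*$, which is the desired contradiction. \qed

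\begin{proof}[Proof of Corollary \ref{C}]
For (i), take $\rho_0^*=1$, $\mu_0^*=\mu(1)$ and the family in \eqref{family}. All the tangential derivatives in \eqref{close} vanish. Since $\nabla\phi\ne0$ on $\{|\phi|\le a\}$, the coarea formula shows that the two densities differ on a set of area $O(\varepsilon_0)$. Theorem \ref{T3} applies.

For (ii), take as reference the solution of Theorem \ref{T1} or Theorem \ref{T2}. Let $\phi$ be a defining function of $\Omega_0$ which equals the signed distance near $\partial\Omega_0$, and argue in the same way.
\end{proof}

\end{document}
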